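\documentclass[reqno,11pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Doubly nonlinear equations for Forchheimer-type gas flows as limits of the compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

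\begin{document}
\maketitle

\begin{abstract}
We derive a nonlinear filtration law for gases, and the resulting doubly nonlinear parabolic equation, from the time-dependent compressible Navier--Stokes equations in a periodic porous medium with pore Reynolds number of order one. The law is $\cF(\rho v)=\rho^2\vec g-\rho\nabla p$, where $\cF$ is determined by a cell problem. It has the dependence on the density postulated by Muskat and Ward. For gases with a maximal density, all finite energy weak solutions converge as long as the limit equation has a regular solution whose mass flux stays in the range of energy stability of the cell problem. The initial velocity need not be close to the limit profile. For isentropic gases with any exponent $\gamma>3/2$ and prepared periodic data, we prove convergence with a first-order rate. For dilute arrays of spheres, the law reduces asymptotically to Forchheimer's two-term law with an explicit coefficient.
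\end{abstract}

\section{Introduction}\label{intro}

A gas moving through a medium of porosity $\phi$ and permeability $k$ is described by its density $\rho$, pressure $p=p(\rho)$, viscosity $\mu$ and filtration velocity $v$. Slow flows obey Darcy's law $-\nabla p=(\mu/k)v$. In faster flows, inertia inside the pores matters, and the usual replacement is Forchheimer's two-term law \cite{Forch}. In the form given by Ward \cite{Ward}, it reads
\begin{equation}\label{ward}
-\nabla p=\frac\mu k v+c_F\frac{\rho}{\sqrt k}|v|v .
\end{equation}
Guided by the dimensional arguments of Muskat \cite{Mus} and Ward, Celik, Hoang and Kieu \cite{CHK1,CHK2} adopted the more general model
\[
g(\rho|v|)v=-\nabla p+\rho\vec g,
\]
where $g$ is a generalized polynomial and $\vec g$ is the gravitational field. After multiplication by $\rho$, it becomes
\begin{equation}\label{law}
\cF(\rho v)=\rho^2\vec g-\nabla u,\qquad u=\int_0^\rho sp'(s)\,ds,
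\end{equation}
with $\cF(M)=g(|M|)M$. The function $u$ is the pseudo-pressure. Conservation of mass then gives
\begin{equation}\label{main}
\phi\rho_t+\nabla\cdot\cF^{-1}(\rho^2\vec g-\nabla u)=0 .
\end{equation}
If $p=\bar c\rho^\gamma$, then $\rho$ is a multiple of $u^{1/(\gamma+1)}$, and \eqref{main} is the doubly nonlinear equation for which Lebesgue, maximum and gradient estimates are obtained in \cite{CHK2}.

This theory rests on a postulate: the mass flux $\rho v$ and the force $\rho^2\vec g-\nabla u$ are linked by a monotone law which is local, instantaneous and independent of the density. Our aim is to deduce this from the equations of motion of the gas in the pores.

\medskip
\textbf{The pore-scale problem.} Let $n=2$ or $3$, and let $\ve$ be the pore size. In the region $U_\ve$ occupied by the gas, we consider
\begin{equation}\label{NS}
\begin{cases}
\partial_t\rho_\ve+\nabla\cdot(\rho_\ve v_\ve)=0,\\
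\ve R_\ve\big[\partial_t(\rho_\ve v_\ve)+\nabla\cdot(\rho_\ve v_\ve\otimes v_\ve)\big]-\ve^2\mathcal Lv_\ve+\nabla p(\rho_\ve)=\rho_\ve\vec g,\\
v_\ve=0\quad\text{on }\partial U_\ve,
\end{cases}
\end{equation}
for $0<t<T$. Here $\mathcal Lv=\Delta v+\mu'\nabla(\nabla\cdot v)$ with $\mu'\ge0$, and $\vec g(x,t)$ is bounded. The Reynolds number of a pore is $R_\ve\rho_\ve|v_\ve|$. We assume $0<R_\ve\to R\in[0,\infty)$. The case $R=0$ is the Darcy regime, and our main interest is $R>0$.

\medskip
\noindent\textbf{Assumption (A1).} The pore space $\Omega\subset\R^n$ is open, connected and $\Z^n$-periodic, with nonempty smooth boundary. We set $Y=\Omega/\Z^n$ and $\phi=|Y|\in(0,1)$. The container $U$ is a bounded Lipschitz domain. The sets $U_\ve\subset U\cap\ve\Omega$ are open and, on each compact subset of $U$, coincide with $\ve\Omega$ for small $\ve$.

\medskip
\noindent\textbf{Assumption (A2).} For some $\bar\rho<\infty$, the pressure $p\in C([0,\bar\rho))\cap C^2((0,\bar\rho))$ satisfies $p(0)=0$, $p'>0$ and $\int_0^{\bar\rho}p(s)\,ds=\infty$.

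\medskip
The solid phase may consist of grains or be connected. Assumption (A2) describes a gas whose molecules have positive volume, as in the Carnahan--Starling law. The maximal density $\bar\rho$ is arbitrary. On any compact subinterval of $(0,\bar\rho)$, the pressure may be that of an isentropic gas, an ideal gas or a slightly compressible fluid. We set
\[
h(s)=\int_{\bar\rho/2}^s\frac{p'(\sigma)}{\sigma}\,d\sigma,\qquad P(s)=\int_{\bar\rho/2}^sh(\sigma)\,d\sigma,\qquad q(A)=|A|^2+\mu'(\operatorname{tr}A)^2 .
\]
Then $P$ is nonnegative, convex and continuous on $[0,\bar\rho)$, and $P(s)\to\infty$ as $s\to\bar\rho$. It differs from the usual pressure potential by an affine function.

A \emph{finite energy weak solution} of \eqref{NS} is a pair with $0\le\rho_\ve\le\bar\rho$, $\rho_\ve\in C_w([0,T];L^2)$, $v_\ve\in L^2(0,T;H^1_0(U_\ve))$ and $p(\rho_\ve)\in L^1$, both functions being extended by zero, with the following properties. The continuity equation holds in distributions on $\R^n\times(0,T)$, the momentum equation holds in distributions on $U_\ve\times(0,T)$, and for almost all $t$
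\begin{equation}\label{energy}
\int_{U_\ve}\Big(\frac{\ve R_\ve}2\rho_\ve|v_\ve|^2+P(\rho_\ve)\Big)(t)+\int_0^t\!\!\int q(\ve\nabla v_\ve)\le E_{0,\ve}+\int_0^t\!\!\int\rho_\ve v_\ve\cdot\vec g,
\end{equation}
where $E_{0,\ve}$ is the initial energy. On smooth domains such solutions exist for large data, for instance when $p$ blows up like $(\bar\rho-s)^{-\beta}$ with $\beta\ge3$; see \cite{FZ,FLM,FLN}. We use nothing about them beyond the definition.

\medskip
\noindent\textbf{Assumption (A3).} $\rho_\ve(0)\rightharpoonup\phi\rho_0$ in $L^2(U)$ and $E_{0,\ve}\to\phi\int_UP(\rho_0)<\infty$.

\medskip
For example, the initial density may be $\rho_0$ restricted to $U_\ve$, and the initial velocity may be any field of size $o(\ve^{-1/2})$ in $L^2$.

\medskip
\textbf{The results.} The steady Navier--Stokes equations on $Y$ define a strictly monotone map $\cF$ on an open set $\cS\subset\R^n$ containing $0$. This set consists of the mass fluxes carried by energy-stable steady flows. Neither $\cF$ nor $\cS$ depends on $p$ or $\bar\rho$.

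Our main result is Theorem \ref{mainthm}. If \eqref{main}, with no flux through $\partial U$, has a regular positive solution whose mass flux stays in $\cS$, then every family of finite energy weak solutions of \eqref{NS} converges to it. The density, the velocity and the velocity gradient converge strongly to their two-scale profiles. Theorem \ref{general} allows vacuum and assumes no regularity. It shows that every limit with bounded mass flux in $\cS$ solves \eqref{main}, and that Darcy's law holds whenever $R_\ve\to0$, however slowly. Theorem \ref{isen} treats $p=\bar c\rho^\gamma$, with no bound on the density, for every $\gamma>3/2$ and prepared data on the torus. Theorem \ref{twoterm} recovers \eqref{ward} for dilute arrays of spheres. We do not identify a law outside $\cS$, where the flow in the pores need not be steady, and we do not claim that $\cS$ is the largest possible range.

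\medskip
\textbf{Earlier work.} Masmoudi \cite{Mas} derived Darcy's law and the porous medium equation from \eqref{NS} for $R_\ve=\ve^3$ and, in three dimensions, $\gamma\ge3$. See \cite{FNT} for heat-conducting gases and \cite{GBNN} for an approach by two-scale convergence. H\"ofer, Ne\v casov\'a and Oschmann \cite{HNO} obtained rates of convergence to regular solutions of Darcy's law when $\gamma\ge2$ and $R_\ve=\ve^\alpha$ with $\alpha>\alpha_0(\gamma)>0$. They point out that the Stokes cell problem fails at $\alpha=0$, and that their proof does not reach $3/2<\gamma<2$. Homogenization under a hard-sphere pressure law is also studied in \cite{CO}.

For Reynolds numbers of order one, the closest result is that of Maru\v si\'c-Paloka and Mikeli\'c \cite{MM}. They justified the nonlinear law found formally in \cite{SP} for steady incompressible flows with small data, and our cell problem is the same as theirs. Formal expansions of the law are given in \cite{MA,CP}. We know of no earlier rigorous derivation of an inertial filtration law from the compressible Navier--Stokes equations.

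When $R>0$, the difficulty is that $\rho_\ve v_\ve\otimes v_\ve$ enters at leading order and is bounded only in $L^1$. It may oscillate on scales that two-scale convergence does not see. It may also concentrate on sets where $\rho_\ve$ is far from its limit. We therefore use test functions that depend on the solution. In space-time cells with moderate dissipation they follow a stable cell flow, which controls the oscillations. In the other cells they carry the same mean flux through a boundary layer of Hopf's type \cite{Hopf}, on which the concentrations have almost no effect.

In section \ref{prelim} we collect inequalities and define $\cF$. In section \ref{compact} we prove strong compactness of the density and pressure. In section \ref{inertia} we treat the inertial term and obtain a pointwise lower bound for the dissipation. These two sections place no restriction on the size of the flow. The convergence theorems are proved in section \ref{conv}. Section \ref{isensec} concerns isentropic gases, and section \ref{twosec} the two-term law.

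\section{Basic inequalities and the cell problem}\label{prelim}

We write $\av{\cdot}$ for the integral over $\T^n=\R^n/\Z^n$, and $\|\cdot\|_s$ for the norm of $L^s(\T^n)$, with $\|\cdot\|=\|\cdot\|_2$. The constants $c,C>0$ do not depend on $\ve$.

If $z\in H^1_{\rm loc}(\R^n)$ vanishes outside $\ve\Omega$, and $O$ is a cube whose side is a fixed integer multiple of $\ve$, the Poincar\'e--Sobolev inequality gives
\begin{equation}\label{PS}
\Big(\ve^{-n}\int_O|z|^s\Big)^{2/s}\le C\ve^{-n}\int_O|\ve\nabla z|^2,\qquad 2\le s\le6 .
\end{equation}
With $d(y)=\operatorname{dist}(y,\partial\Omega)$, we also have Hardy's inequality
\begin{equation}\label{hardy}
\int_\Omega d^{-2}|z|^2\le C\int_\Omega|\nabla z|^2,\qquad z\in H^1_0(\Omega).
\end{equation}

Fix $0\le\theta\in C_c^\infty((-1,1)^n)$ with $\sum_{k\in\Z^n}\theta(\cdot-k)=1$. Then $\int_\Omega\theta=\phi$. Fix also a Lipschitz domain $\omega$ and an integer $N_0$ with
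\[
\Omega\cap(-2,2)^n\subset\omega\subset\Omega\cap(-N_0,N_0)^n .
\]
Since $\Omega$ is connected, we can take for $\omega$ a component of the intersection of $\Omega$ with a large ball whose boundary is transversal to $\partial\Omega$.

\begin{lemma}[Bogovskii's operator; see \cite{Galdi,GHH}]\label{bog}
There is a linear map $\cB$ from the functions $f\in L^2(\omega)$ with zero mean to $H^1_0(\omega)^n$ such that $\nabla\cdot\cB f=f$,
\[
\|\nabla\cB f\|_{L^2}\le C\|f\|_{L^2}\quad\text{and}\quad\|\cB f\|_{L^2}\le C\|f\|_{(H^1(\omega))'} .
\]
\end{lemma}

Let $\theta_k(x)=\theta(x/\ve-k)$ and $\omega_k=\ve(k+\omega)$, and let $\cB_k$ be the rescaled right inverse of the divergence on $\omega_k$. Then
\begin{equation}\label{Bk}
\|\nabla\cB_kf\|_{L^2}\le C\|f\|_{L^2},\qquad\|\cB_kf\|_{L^2}\le C\big(\|f_1\|_{L^2}+\ve\|f_0\|_{L^2}\big),
\end{equation}
the second bound holding whenever $\int f\psi=\int(f_1\cdot\nabla\psi+f_0\psi)$ for all $\psi\in H^1(\omega_k)$.

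Let $\cV$ be the space of solenoidal fields in $H^1(\T^n)^n$ that vanish outside $Y$. Its subspace $\cV_c$ of smooth fields with compact support in $Y$ is dense. The mean $z\mapsto\av z$ maps $\cV$, and hence $\cV_c$, onto $\R^n$: the periodization of $\cB[\theta-\theta(\cdot-e_i)]$ belongs to $\cV$ and has mean $\phi e_i$. We put
\[
b(w,z,\zeta)=\av{(w\cdot\nabla z)\cdot\zeta},
\]
which is antisymmetric in $z,\zeta$ if $w$ is solenoidal.

Given $M\in\R^n$, the \emph{cell problem} is to find $w\in\cV$ and $\Xi\in\R^n$ with
\begin{equation}\label{cell}
\av w=M,\qquad\av{\nabla w:\nabla z}+R\,b(w,w,z)=\Xi\cdot\av z\quad\text{for all }z\in\cV .
\end{equation}
Equivalently, $Rw\cdot\nabla w-\Delta w+\nabla\pi=\Xi$ in $Y$, with a periodic pressure $\pi$ normalized by $\int_Y\pi=0$.

\begin{definition}
Let $0<\kappa\le1$. A field $w\in\cV$ is \emph{$\kappa$-stable} if
\begin{equation}\label{stable}
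-R\int_\Omega(z\cdot\nabla w)\cdot z\le(1-\kappa)\int_\Omega q(\nabla z)\quad\text{for all }z\in H^1_0(\Omega)^n .
\end{equation}
We let $\cS$ be the set of $M$ for which \eqref{cell} has a solution that is $\kappa$-stable for some $\kappa$.
\end{definition}

This is the classical energy criterion \cite{Ser}, for perturbations that need not be periodic or solenoidal. By \eqref{PS} with $s=4$,
\begin{equation}\label{pert}
\Big|\int_\Omega(z\cdot\nabla w)\cdot z\Big|\le C\|\nabla w\|\int_\Omega|\nabla z|^2 .
\end{equation}
Thus, if $w$ is $\kappa$-stable and $\kappa'<\kappa$, then all fields near $w$ in $\cV$ are $\kappa'$-stable.

\begin{lemma}\label{celllem}
For $M\in\cS$, problem \eqref{cell} has exactly one solution, denoted by $w_M$, $\pi_M$ and $\Xi=\cF(M)$. The set $\cS$ is open and contains $0$. The map $\cF$ is analytic, and $w_M$, $\pi_M$ are smooth on $\cS\times\overline Y$. If $w_M$ is $\kappa$-stable, then
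\begin{equation}\label{mono}
(\cF(M')-\cF(M))\cdot(M'-M)\ge c\kappa|M'-M|^2\quad\text{for all }M'\in\cS .
\end{equation}
One value of $\kappa$ serves for all $M$ in a compact subset of $\cS$.
\end{lemma}

\begin{proof}
Let $w$ be a $\kappa$-stable solution and $z\in\cV$. Apply \eqref{stable} to $z$ times a cutoff function of a large cube, and divide by the volume of the cube. In the limit,
\begin{equation}\label{coerc}
\|\nabla z\|^2+R\,b(z,w,z)\ge\kappa\|\nabla z\|^2 .
\end{equation}
If $(w',\Xi')$ is any solution with mean $M'$, and $z=w'-w$, then
\[
(\Xi'-\Xi)\cdot(M'-M)=\|\nabla z\|^2+R\,b(z,w,z)\ge\kappa\|\nabla z\|^2 .
\]
This gives uniqueness and, by \eqref{PS}, inequality \eqref{mono}. By \eqref{coerc} and the Lax--Milgram lemma on $\{z\in\cV:\av z=0\}$, the linearization of \eqref{cell} in $(w,\Xi)$ is invertible. The remaining statements follow from the implicit function theorem, \eqref{pert}, the stability of $w=0$, and regularity theory for the Stokes system.
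\end{proof}

In particular, $\cF$ is a diffeomorphism of $\cS$ onto its image, and $D\cF(M)$ has positive definite symmetric part. The matrix $\mathbb A=D\cF(0)$ is the inverse of the permeability tensor. If $R=0$, then $\cS=\R^n$ and $\cF(M)=\mathbb AM$. For $R>0$, scaling shows that $R\cS$ does not depend on $R$, so $M\in\cS$ is a condition on the pore Reynolds number.

\section{Compactness of the density and the pressure}\label{compact}

In sections \ref{compact}--\ref{conv} we assume (A1)--(A3), and $(\rho_\ve,v_\ve)$ are finite energy weak solutions. We write $U_T=U\times(0,T)$ and pass to subsequences without changing notation.

By \eqref{energy} and \eqref{PS},
\begin{equation}\label{bounds}
\iint_{U_T}\big(|v_\ve|^2+|\ve\nabla v_\ve|^2\big)\le C .
\end{equation}
So $\partial_t\rho_\ve$ is bounded in $L^2(0,T;H^{-1}(\R^n))$, and we may assume
\[
\rho_\ve\to\phi\rho\ \text{ in }C_w([0,T];L^2(U)),\qquad\rho_\ve v_\ve\rightharpoonup m\ \text{ in }L^2(U_T).
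\]
Here $0\le\rho\le\bar\rho$, $\rho(0)=\rho_0$, and
\begin{equation}\label{mass}
\phi\frac d{dt}\int_U\rho\psi=\int_Um\cdot\nabla\psi\quad\text{for all }\psi\in H^1(U).
\end{equation}
By the two-scale compactness theorem \cite{All92}, we may also assume that $v_\ve$ and $\ve\nabla v_\ve$ two-scale converge to $V(x,t,y)$ and $\nabla_yV$. The field $V\in L^2(U_T;H^1(\T^n))$ vanishes for $y\notin Y$, and $v=\av V$ is the weak limit of $v_\ve$. Finally, we may assume that $q(\ve\nabla v_\ve)$ converges to a measure on $U_T$. Let $D(x,t)$ be the density of its absolutely continuous part. Lower semicontinuity gives
\begin{equation}\label{Dlow}
D\ge\|\nabla_yV\|^2\quad\text{a.e.},\qquad\int_0^t\!\!\int_UD\le\mathcal D(t):=\limsup_{\ve\to0}\int_0^t\!\!\int_Uq(\ve\nabla v_\ve).
\end{equation}
Drop the kinetic energy from \eqref{energy}. By convexity of $P$, the resulting inequality holds for every $t$, and it passes to the limit:
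\begin{equation}\label{limen}
\phi\int_UP(\rho(t))+\mathcal D(t)\le\phi\int_UP(\rho_0)+\int_0^t\!\!\int_Um\cdot\vec g\quad\text{for all }t\in[0,T].
\end{equation}
In particular, $\rho<\bar\rho$ a.e.

\begin{lemma}\label{testlem}
Let $\varphi=\sum_{k\in I}\varphi_k$, where $\omega_k\subset U_\ve$ for $k\in I$. Suppose that each $\varphi_k$ belongs to $L^\infty(0,T;H^1_0(\omega_k))\cap H^1(0,T;L^2(\omega_k))$, has compact support in time and bounded divergence, and satisfies $\|\ve\nabla\varphi_k(t)\|_{L^2}\le a\ve^{n/2}$. Let $O$ be the union of the cubes $\ve(k+(-N_0,N_0)^n)$, $k\in I$. Then
\[
\Big|\iint p(\rho_\ve)\nabla\cdot\varphi\Big|\le Ca\int_0^T\!\!\int_O(1+|\ve\nabla v_\ve|^2)+C\ve\|v_\ve\|_{L^2(O\times(0,T))}\|\partial_t\varphi\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Write $q(\cdot,\cdot)$ for the bilinear form of $q$. The momentum equation is
\begin{equation}\label{weak}
\iint\big[p(\rho_\ve)\nabla\cdot\varphi+\rho_\ve\vec g\cdot\varphi\big]=\iint\big[q(\ve\nabla v_\ve,\ve\nabla\varphi)-R_\ve\rho_\ve(v_\ve\cdot\ve\nabla\varphi)\cdot v_\ve-\ve R_\ve\rho_\ve v_\ve\cdot\partial_t\varphi\big].
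\end{equation}
To see that $\varphi_k$ is admissible, mollify the equation in time. Since $\rho_\ve v_\ve\otimes v_\ve\in L^1(0,T;L^2)$, the mollified pressure has its gradient in $H^{-1}(\omega_k)$. It therefore belongs to $L^2(\omega_k)$, and we can test with $\varphi_k$. The mollification can then be removed because $\nabla\cdot\varphi_k$ is bounded.

Now estimate the terms for each $k$ by H\"older's inequality and \eqref{PS}. For instance, the convective term at time $t$ is at most
\[
Ca\ve^{n/2}\|v_\ve\|_{L^4(\omega_k)}^2\le Ca\int_{\ve(k+(-N_0,N_0)^n)}|\ve\nabla v_\ve|^2 .
\]
The cubes have bounded overlap, so summation gives the result.
\end{proof}

Fix a compact set $K\subset U$ and $\chi\in C_c^\infty(0,T)$ with $0\le\chi\le1$. For small $\eta>0$, let $Q$ run over the half-open cubes of the grid $\eta\Z^n$ that meet $K$. Define
\[
I_Q=\{k:\ve k\in Q\},\quad\zeta_Q=\sum_{k\in I_Q}\theta_k,\quad\rho_{Q,\ve}(t)=\frac{\int\zeta_Q\rho_\ve}{\int_{U_\ve}\zeta_Q},\quad\rho_Q(t)=\frac1{|Q|}\int_Q\rho .
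\]
As $\ve\to0$, we have $\zeta_Q\to\ind_Q$ in $L^2$, so $\rho_{Q,\ve}\to\rho_Q$ uniformly on $[0,T]$. By Jensen's inequality and \eqref{limen},
\begin{equation}\label{jensen}
\sum_Q|Q|P(\rho_Q(t))\le C\quad\text{for all }t .
\end{equation}
Hence, for fixed $\eta$ and small $\ve$, the numbers $\rho_{Q,\ve}(t)$ stay away from $\bar\rho$.

\begin{lemma}\label{keylem}
With $C$ independent of $\eta$,
\begin{equation}\label{key}
\limsup_{\ve\to0}\sum_Q\int_0^T\!\!\int_{U_\ve}\chi\zeta_Q\,\big(p(\rho_\ve)-p(\rho_{Q,\ve})\big)(\rho_\ve-\rho_{Q,\ve})\le C\eta .
\end{equation}
\end{lemma}

\begin{proof}
Fix $Q$ and let $\rho_k(t)=(\phi\ve^n)^{-1}\int\theta_k\rho_\ve$. Then $\rho_{Q,\ve}$ is the average of the $\rho_k$ over the box $I_Q$. Let $\rho^{(i)}$ be the array obtained from $(\rho_k)_{k\in I_Q}$ by averaging in the first $i$ indices. The array $\rho^{(i-1)}-\rho^{(i)}$ has zero sum along each line in the direction $e_i$. Let $J_{k,i}$ be its partial sum along that line up to $k$. Then $J_{k,i}=0$ if $k+e_i\notin I_Q$, and summation by parts gives
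\[
\sum_{k\in I_Q}\sum_{i=1}^nJ_{k,i}(\theta_k-\theta_{k+e_i})=\sum_{k\in I_Q}(\rho_k-\rho_{Q,\ve})\theta_k .
\]
The linear map $(\rho_k)\mapsto J$ has norm at most $C\eta/\ve$ in $\ell^\infty$ and in $\ell^2$. Define
\[
\varphi_k=\cB_k\Big[\theta_k(\rho_\ve-\rho_k)+\sum_iJ_{k,i}(\theta_k-\theta_{k+e_i})\Big],\qquad\varphi=\sum_{k\in I_Q}\varphi_k .
\]
Then $\nabla\cdot\varphi=\zeta_Q(\rho_\ve-\rho_{Q,\ve})$ in $U_\ve$, and $\|\ve\nabla\varphi_k\|_{L^2}\le C\eta\ve^{n/2}$.

The continuity equation gives
\[
\partial_t(\theta_k\rho_\ve)=-\nabla\cdot(\theta_k\rho_\ve v_\ve)+\rho_\ve v_\ve\cdot\nabla\theta_k,\qquad|\rho_k'|\le C\ve^{-1-n/2}\|v_\ve\|_{L^2(\omega_k)} .
\]
Applying the second bound in \eqref{Bk} to difference quotients in time, we get
\[
\|\partial_t\varphi_k\|_{L^2}\le C\|v_\ve\|_{L^2(\omega_k)}+C\ve^{1+n/2}\sum_i|J_{k,i}'| .
\]
Thus $\|\partial_t\varphi(t)\|_{L^2}\le C(\eta/\ve)\|v_\ve(t)\|_{L^2(2Q)}$, where $2Q$ is the concentric double cube. By Lemma \ref{testlem} for $\chi\varphi$,
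\[
\int_0^T\!\!\int_{U_\ve}\chi\zeta_Q\,p(\rho_\ve)(\rho_\ve-\rho_{Q,\ve})\le C\eta\int_0^T\!\!\int_{2Q}(1+|v_\ve|^2+|\ve\nabla v_\ve|^2)+O(\ve).
\]
Subtracting $p(\rho_{Q,\ve})$ from $p(\rho_\ve)$ does not change the left-hand side. Sum over $Q$ and use \eqref{bounds}.
\end{proof}

\begin{proposition}\label{strong}
We have $\ind_{U_\ve}(\rho_\ve-\rho)\to0$ in $L^2(U_T)$. Also, $p(\rho)\in L^1_{\rm loc}(U_T)$ and $\ind_{U_\ve}(p(\rho_\ve)-p(\rho))\to0$ in $L^1_{\rm loc}(U_T)$. Moreover, $m=\rho v$ and $\rho V(x,t,\cdot)\in\cV$ a.e.
\end{proposition}

\begin{proof}
\textbf{Step 1.} For each $s>0$ there is $c_s>0$ such that $(p(a)-p(a'))(a-a')\ge c_s$ when $|a-a'|\ge s$. Let $\rho^\eta=\rho_Q$ on $Q$. By \eqref{key},
\[
\limsup_{\ve\to0}\int_0^T\!\!\int_{K\cap U_\ve}\chi|\rho_\ve-\rho^\eta|\le Cs+C\eta/c_s .
\]
Let $\eta\to0$, so that $\rho^\eta\to\rho$ in $L^1(K\times(0,T))$, and then let $s\to0$. Since the densities are bounded and $K$, $\chi$ are arbitrary, the first statement follows. It implies $m=\rho v$. Testing the continuity equation with $\ve\psi(x,t,x/\ve)$ gives $\nabla_y\cdot(\rho V)=0$.

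\textbf{Step 2.} For one fixed $\eta$, estimate \eqref{key} shows that $p(\rho_\ve)$ is bounded in $L^1_{\rm loc}(U_T)$. We may assume $p(\rho_\ve)\rightharpoonup\phi\Pi$ for a Radon measure $\Pi$. By Step 1, for every $L>0$,
\begin{equation}\label{trunc}
(p(\rho_\ve)-L)_+\rightharpoonup\phi\big(\Pi-\min\{p(\rho),L\}\big).
\end{equation}
Hence $p(\rho)\in L^1_{\rm loc}$, and $\Pi'=\Pi-p(\rho)$ is a nonnegative measure.

For $\psi\in C_c^\infty(U_T)$, apply Lemma \ref{testlem} with $\varphi_k=\ve^{-1}\psi(\ve k,t)\cB_k[\theta_k-\theta_{k+e_i}]$. Then
\[
\nabla\cdot\varphi=\sum_k\frac{\psi(\ve k,t)-\psi(\ve k-\ve e_i,t)}\ve\,\theta_k=\partial_i\psi+O(\ve)\quad\text{in }U_\ve,
\]
and we obtain $|\int\partial_i\psi\,d\Pi|\le C\sup|\psi|$. So $\nabla_x\Pi$ is a finite measure.

Let $N=K\times[t_1,t_2]\subset U_T$, and let $\Pi_s$ be the mollification of $\Pi$ in $x$ at a small scale $s$. Then $|\Pi-\Pi_s|(N)\le Cs$. If all time sections of a Borel set $E\subset N$ have Lebesgue measure at most $\alpha$, then $\Pi_s(E)\le C_Ns^{-n}\alpha$. Therefore
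\begin{equation}\label{sections}
\Pi(E)\le C_N(s+s^{-n}\alpha).
\end{equation}

\textbf{Step 3.} Take $\chi=1$ on $[t_1,t_2]$. For fixed $\eta$ and large $L$, the integrand in \eqref{key} is at least $\chi\zeta_Q(p(\rho_\ve)-L)_+(p^{-1}(L)-\rho_{Q,\ve})$. Using \eqref{trunc} and letting $L\to\infty$, we find
\[
\sum_Q\int_{(\operatorname{int}Q)\times(0,T)}\chi\,(\bar\rho-\rho_Q)\,d\Pi'\le C\eta .
\]
Let $\bar\rho/2<\rho_1<\bar\rho$. Let $E$ consist of the points of $N$ that lie on a face of a cube or satisfy $\rho^\eta>\rho_1$. By \eqref{jensen}, we can use \eqref{sections} with $\alpha=C/P(\rho_1)$. Thus
\[
\Pi'(N)\le\frac{C\eta}{\bar\rho-\rho_1}+C_N\Big(s+\frac{s^{-n}}{P(\rho_1)}\Big).
\]
Let $\eta\to0$, then $\rho_1\to\bar\rho$, and then $s\to0$. We conclude that $\Pi'=0$. Finally, on $U_\ve$,
\[
|p(\rho_\ve)-p(\rho)|=\big(p(\rho_\ve)-p(\rho)\big)+2\big(p(\rho)-p(\rho_\ve)\big)_+ .
\]
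The first term tends to zero as a measure, and the second tends to zero in $L^1_{\rm loc}$ by dominated convergence.
\end{proof}

\section{Estimates of the inertial term}\label{inertia}

Let $W\in\cV_c$ and $e=\av W$. The smooth periodic antisymmetric matrix $A_{ij}=\Delta^{-1}(\partial_jW_i-\partial_iW_j)$ satisfies $W=e+\nabla\cdot A$, where $(\nabla\cdot A)_i=\sum_j\partial_jA_{ij}$. Fix a smooth function $H$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Following Hopf \cite{Hopf}, for small $\delta>0$ we set $H_\delta=H(\delta\ln(1/d))$ in $\Omega$, $H_\delta=1$ outside $\Omega$, and
\[
W^\delta=e+\nabla\cdot(H_\delta A).
\]
This field is solenoidal, has mean $e$, and equals $W$ near the solid. So $W^\delta\in\cV_c$. Since $H_\delta=0$ where $d\ge e^{-1/\delta}$, we have $|H_\delta|+|\nabla H_\delta|+|\nabla^2H_\delta|\le C\delta d^{-2}$ in $\Omega$. Hence $|\nabla W^\delta|\le C_W\delta d^{-2}$, and \eqref{hardy}, \eqref{bounds} give
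\begin{equation}\label{hopf}
\iint\rho_\ve|v_\ve|^2\,|(\nabla W^\delta)(x/\ve)|\le C_W\delta .
\end{equation}

\begin{lemma}\label{fL1}
The distribution $f=\rho\vec g-\nabla p(\rho)$ belongs to $L^1(U_T)$.
\end{lemma}

\begin{proof}
Use $\varphi=\psi W^\delta(x/\ve)$ in \eqref{weak}, with $\psi\in C_c^\infty(U_T)$. Since $\nabla\cdot\varphi=\nabla\psi\cdot W^\delta(x/\ve)$, Proposition \ref{strong} shows that the left-hand side converges to the action of $f\cdot e$ on $\psi$. By \eqref{hopf}, the distribution $f\cdot e-\av{\nabla_yV:\nabla W^\delta}$ is therefore a measure of total variation at most $C_W\delta$. Thus $f\cdot e$ is a limit of integrable functions in total variation. The vector $e$ is arbitrary.
\end{proof}

The pseudo-pressure $u$ is a Lipschitz function of $p$, with derivative $\rho$. We may therefore define
\[
\xi=\rho f=\rho^2\vec g-\nabla u\in L^1(U_T).
\]
The next lemma separates the cells in which the dissipation concentrates from the others.

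\begin{lemma}\label{good}
Along a subsequence, there are smooth functions $\beta_\ve:\R^{n+1}\to[0,1]$, sets $\cT_\ve$, and a function $\Gamma\in L^1(U_T)$ with the following properties.
\begin{enumerate}
\item[\rm(i)] The space-time derivatives of $\beta_\ve$ of order $i\le2$ are bounded by $C\ve^{-i}$. Near each point outside $\cT_\ve$, the function $\beta_\ve$ is identically $0$ or $1$. The measures of $\cT_\ve$ and $\{\beta_\ve\neq1\}$ tend to zero.
\item[\rm(ii)] $\iint_{\cT_\ve\cap N}(|v_\ve|^2+|\ve\nabla v_\ve|^2)\to0$ for every compact $N\subset U_T$.
\item[\rm(iii)] For every $\psi\in C_c^\infty(U_T)$ and every constant $\sigma$,
\[
\limsup_{\ve\to0}\iint\psi^2\beta_\ve|\rho_\ve-\sigma||v_\ve|^2\le\iint\psi^2|\rho-\sigma|\,\Gamma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $v_\ve$ by zero to $\R^{n+1}$. For $j\in\Z^{n+1}$, let
\[
C_j=\ve\big(j+(-1,1)^{n+1}\big),\quad C_j^*=\ve\big(j+(-2,2)^{n+1}\big),\quad D_j=1+\ve^{-n-1}\iint_{C_j^*}|\ve\nabla v_\ve|^2 .
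\]
We identify a family such as $(D_j)$ with the step function $D^\ve$ equal to $D_j$ on $\ve(j+[0,1)^{n+1})$. By \eqref{bounds}, $D^\ve$ is bounded in $L^1(U_T)$.

We use the truncation behind Chacon's biting lemma \cite{BM}. Along a subsequence, $\int_{U_T}\min\{D^\ve,L\}$ has a limit $\lambda_L$ for every integer $L$. Choose $L_\ve\to\infty$ so slowly that $\int_{U_T}\min\{D^\ve,L_\ve\}\to\sup_L\lambda_L$. Then
\[
\int_{U_T}\big(\min\{D^\ve,L_\ve\}-L\big)_+\to\sup_{L'}\lambda_{L'}-\lambda_L .
\]
So $\min\{D^\ve,L_\ve\}$ is equi-integrable, and we may assume that it converges weakly in $L^1(U_T)$ to some $\Gamma_0$.

Call $j$ good if $D_j\le L_\ve$, and bad otherwise. There are $o(\ve^{-n-1})$ bad indices. Take $0\le\Theta\in C_c^\infty((-1,1)^{n+1})$ whose integer translates sum to $1$, and set
\[
\beta_\ve(x,t)=\sum_{j\text{ good}}\Theta\big((x,t)/\ve-j\big).
\]
Let $\cT_\ve$ be the union of the good cells $C_j$ that meet a bad cell. Then (i) holds. Property (ii) follows from \eqref{PS} and equi-integrability, because $\cT_\ve$ consists of $o(\ve^{-n-1})$ good cells.

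To prove (iii), consider the cells that meet the support of $\psi$. Let $c_j$ be the mean of $\rho$ over $C_j^*$. Write $C_j=O_j\times\tau_j$, with $\tau_j$ a time interval, and put
\[
a_j=\ve^{-n-1}\iint_{C_j^*}\ind_{U_\ve}(\rho_\ve-c_j)^2,\qquad s_j^2=\operatorname*{ess\,sup}_{t\in\tau_j}\ \ve^{-n}\int_{O_j\cap U_\ve}(\rho_\ve-c_j)^2 .
\]
These numbers are bounded. By Proposition \ref{strong}, $a^\ve\to0$ and $c^\ve\to\rho$ in measure. Since $\rho_\ve$ is bounded, it is a renormalized solution of the continuity equation \cite{DL}. Hence
\[
\partial_t(\rho_\ve-c_j)^2+\nabla\cdot\big((\rho_\ve-c_j)^2v_\ve\big)+(\rho_\ve^2-c_j^2)\nabla\cdot v_\ve=0 .
\]
Test this with a spatial cutoff function equal to $1$ on $O_j$ and supported in $2O_j$. The solid contributes nothing to the time derivative. Bound the supremum in time by the mean plus the total variation, and use \eqref{PS}. This gives
\[
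s_j^2\le C\big(a_j+(a_jD_j)^{1/2}\big).
\]
Therefore $s^\ve\to0$ in measure. By \eqref{PS} with exponents $2$ and $4$,
\[
\iint_{C_j}|\rho_\ve-\sigma||v_\ve|^2\le C\ve^{n+1}\big(|c_j-\sigma|+s_j\big)D_j .
\]
Sum over the good $j$. The integral on the left of (iii) is then at most
\[
C\iint\psi^2\big(|c^\ve-\sigma|+s^\ve\big)\min\{D^\ve,L_\ve\}+o(1).
\]
The factor in parentheses is bounded and converges in measure to $|\rho-\sigma|$. This proves (iii) with $\Gamma=C\Gamma_0$.
\end{proof}

For $M\in\cS$, define the relative dissipation
\begin{equation}\label{Lam}
\Lambda_M=\rho^2\big(D-\|\nabla_yV\|^2\big)+\|\nabla_y(\rho V-w_M)\|^2 .
\end{equation}
Both terms are nonnegative, and $\Lambda_M\ge c|m-M|^2$ by \eqref{PS}.

\begin{proposition}\label{point}
For almost every $(x,t)$ with $\rho>0$, the following holds for all $M\in\cS$: if $w_M$ is $\kappa$-stable, then
\begin{equation}\label{fitz}
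\rho^2D\ge\xi\cdot M+\cF(M)\cdot(m-M)+\kappa\Lambda_M .
\end{equation}
If $R=0$, then $\xi=\mathbb Am$ a.e.\ in $U_T$.
\end{proposition}

\begin{proof}
Fix $W\in\cV_c$ with mean $e$, and $\psi\in C_c^\infty(U_T)$. In integrals that contain $v_\ve$, periodic functions and their gradients are evaluated at $y=x/\ve$.

\textbf{Step 1.} Define
\[
\widetilde W(x,t)=W^\delta(x/\ve)+\ve\nabla_x\cdot\Big[\beta_\ve(x,t)\,\big((1-H_\delta)A\big)(x/\ve)\Big].
\]
This field is smooth and solenoidal, and it vanishes near the solid. Outside $\cT_\ve$ it coincides locally with $W$ where $\beta_\ve=1$, and with $W^\delta$ where $\beta_\ve=0$. With constants depending on $W$ and $\delta$, it is bounded and satisfies
\[
\ve\nabla_x\widetilde W=\beta_\ve^2\nabla W+(1-\beta_\ve^2)\nabla W^\delta+O(\ind_{\cT_\ve}),\qquad\ve\partial_t\widetilde W=O(\ind_{\cT_\ve}).
\]
Use $\varphi=\psi^2\widetilde W$ in \eqref{weak}, and let $\ve\to0$ with $\delta$ fixed.

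The fields $\widetilde W$ and $\ve\nabla_x\widetilde W$ differ from $W$ and $\nabla W$ only on sets of vanishing measure. Thus the left-hand side tends to $\iint\psi^2f\cdot e$ by Proposition \ref{strong}, and the viscous term tends to $\iint\psi^2\av{\nabla_yV:\nabla W}$. The term with $\partial_t\varphi$ tends to zero. In the convective term, the part containing $\ve\nabla\psi$ tends to zero by \eqref{bounds}, and the part $O(\ind_{\cT_\ve})$ by Lemma \ref{good}(ii). The part containing $\nabla W^\delta$ is at most $C_W\delta$ by \eqref{hopf}. What remains does not depend on $\delta$. Letting $\delta\to0$, we obtain
\begin{equation}\label{ident}
\iint\psi^2\big(f\cdot e-\av{\nabla_yV:\nabla W}\big)=-\lim_{\ve\to0}R\iint\psi^2\beta_\ve^2\rho_\ve(v_\ve\cdot\nabla W)\cdot v_\ve .
\end{equation}
If $R=0$, this shows that $(\rho V,\xi)$ solves \eqref{cell} with mean $m$ at almost every point. Then $\xi=\mathbb Am$.

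\textbf{Step 2.} Let $\sigma>0$ be a constant such that $\sigma W$ is $\kappa'$-stable. By Lemma \ref{good}(iii), replacing $\rho_\ve$ with $\sigma$ in \eqref{ident} causes an error of at most $C_W\iint\psi^2|\rho-\sigma|\Gamma$ in the limit. With $z=v_\ve-W$,
\[
(v_\ve\cdot\nabla W)\cdot v_\ve=(z\cdot\nabla W)\cdot z+(W\cdot\nabla W)\cdot v_\ve+(v_\ve\cdot\nabla W)\cdot W-(W\cdot\nabla W)\cdot W .
\]
Since $\beta_\ve\to1$ in measure, the integral of the last three terms against $\psi^2\beta_\ve^2$ tends to
\[
\iint\psi^2\big(b(W,W,V)+b(V,W,W)\big).
\]
For the first term, apply the rescaled form of \eqref{stable} to $\psi\beta_\ve z$ at each time. By Lemma \ref{good}(i) and (ii), $\ve\nabla(\psi\beta_\ve z)-\psi\beta_\ve\ve\nabla z\to0$ in $L^2$. Hence
\[
-R\sigma\iint\psi^2\beta_\ve^2(z\cdot\nabla W)\cdot z\le(1-\kappa')\iint\psi^2\big(q(\ve\nabla v_\ve)-2\ve\nabla v_\ve:\nabla W+|\nabla W|^2\big)+o(1).
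\]
Since $\psi$ is arbitrary, the limit is an inequality between measures. Its absolutely continuous part reads
\begin{equation}\label{pre}
\begin{aligned}
f\cdot\av W\le{}&\av{\nabla_yV:\nabla W}-R\sigma\big(b(W,W,V)+b(V,W,W)\big)\\
&+(1-\kappa')\big(D-2\av{\nabla_yV:\nabla W}+\|\nabla W\|^2\big)+C_W|\rho-\sigma|\Gamma .
\end{aligned}
\end{equation}

\textbf{Step 3.} Let $W$ range over a countable subset of $\cV_c$ that is dense in $\cV$, and let $\sigma,\kappa'$ be rational. Outside one null set, \eqref{pre} holds for all such triples with $\sigma W$ being $\kappa'$-stable. Fix a point outside this set at which $\rho>0$, $\Gamma<\infty$ and $V\in\cV$. There $b(V,W,W)=0$.

Let $w_M$ be $\kappa$-stable and $\kappa'<\kappa$. By \eqref{pert}, $\sigma W$ is $\kappa'$-stable when $W$ is near $w_M/\rho$ and $\sigma$ is near $\rho$. Let first $\sigma\to\rho$, then $W\to w_M/\rho$, and then $\kappa'\to\kappa$. After multiplication by $\rho^2$, we obtain
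\[
\xi\cdot M\le\av{\nabla_y(\rho V):\nabla w_M}-R\,b(w_M,w_M,\rho V)+(1-\kappa)\Lambda_M .
\]
By \eqref{cell} with $z=\rho V$, the first two terms on the right equal $2\av{\nabla_y(\rho V):\nabla w_M}-\cF(M)\cdot m$. By \eqref{cell} with $z=w_M$,
\[
\Lambda_M=\rho^2D-2\av{\nabla_y(\rho V):\nabla w_M}+\cF(M)\cdot M .
\]
Together these give \eqref{fitz}.
\end{proof}

\begin{remark}
The supremum of $\xi\cdot M+\cF(M)\cdot(m-M)$ over $M$ is the Fitzpatrick function \cite{Fitz} of the monotone map $\cF$. In \eqref{fitz}, only the comparison flux $M$ must lie in $\cS$. The actual flux $m$ is unrestricted.
\end{remark}

\section{Convergence to the doubly nonlinear equation}\label{conv}

For a compact interval $I\subset(0,\bar\rho)$, let $h_I$ be the continuous function that equals $h$ on $I$ and is constant on each side of $I$. Then $h_I(\rho)$ is a bounded Lipschitz function of $p(\rho)$. By Lemma \ref{fL1}, it belongs to $L^1(0,T;W^{1,1}(U))$, and
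\begin{equation}\label{chain}
\nabla h_I(\rho)=\ind_{\{\rho\in I\}}\big(\vec g-\xi/\rho^2\big).
\end{equation}

The first theorem allows vacuum and requires no regularity.

\begin{theorem}\label{general}
Assume {\rm(A1)--(A3)}. Every sequence of finite energy weak solutions of \eqref{NS} with $\ve\to0$ has a subsequence along which $\ind_{U_\ve}(\rho_\ve-\rho)\to0$ and $v_\ve\rightharpoonup v$ in $L^2(U_T)$. The limit satisfies $\nabla p(\rho)\in L^1(U_T)$, $\rho(0)=\rho_0$, and \eqref{mass}, \eqref{limen}, \eqref{fitz} with $m=\rho v$.

Suppose further that $R=0$, or that $\rho v$ is bounded and belongs to $\cS$ a.e. Then \eqref{law} holds a.e., so $\rho$ is a weak solution of \eqref{main} with no flux through $\partial U$.
\end{theorem}

\begin{proof}
It remains to prove \eqref{law} when $m$ is bounded and belongs to $\cS$. Taking $M=m$ in \eqref{fitz} gives
\[
\varsigma:=D-\xi\cdot m/\rho^2\ge0\quad\text{on }\{\rho>0\}.
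\]
Let $I$ contain $\bar\rho/2$, and set $P_I(s)=\int_{\bar\rho/2}^sh_I$. Since $m$ is bounded, \eqref{mass} holds for $\psi\in W^{1,1}(U)$. By convexity, for almost all $\tau$,
\[
\phi\int_U\big[P_I(\rho(\tau+s))-P_I(\rho(\tau))\big]\ge\int_U\nabla h_I(\rho(\tau))\cdot\int_\tau^{\tau+s}m .
\]
Divide by $s$, integrate over $0<\tau<t$, and let $s\to0$. Using weak lower semicontinuity at $\tau=0$ and \eqref{chain}, we get for almost all $t$
\[
\phi\int_UP_I(\rho(t))-\phi\int_UP_I(\rho_0)\ge\int_0^t\!\!\int_{\{\rho\in I\}}(m\cdot\vec g-D+\varsigma).
\]
Let $I$ increase to $(0,\bar\rho)$, so that $P_I$ increases to $P$. Comparison with \eqref{Dlow} and \eqref{limen} shows that $\varsigma=0$ a.e.\ on $\{\rho>0\}$. There, \eqref{fitz} implies
\[
(\xi-\cF(M))\cdot(m-M)\ge0\quad\text{for all }M\in\cS .
\]
As in Minty's argument, take $M=m-se$ with $e\in\R^n$ and let $s\downarrow0$. This gives $\xi=\cF(m)$. On $\{\rho=0\}$ both sides vanish.
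\end{proof}

In the main theorem, the condition on the unknown limit is replaced with a condition on the solution of \eqref{main}.

\begin{definition}
A \emph{regular solution} of \eqref{main} on $[0,T]$ is a pair $(r,M)$ with values in a compact subset of $(0,\bar\rho)\times\cS$ such that $\nabla r\in L^\infty(U_T)$, $r_t\in L^1(0,T;L^\infty(U))$, and for almost all $t$
\begin{equation}\label{reg}
\cF(M)=r^2\vec g-r\nabla p(r),\qquad\phi\int_Ur_t\psi=\int_UM\cdot\nabla\psi\quad\text{for all }\psi\in W^{1,1}(U).
\end{equation}
\end{definition}

\begin{theorem}\label{mainthm}
Assume {\rm(A1)--(A3)}, and let $(r,M)$ be a regular solution on $[0,T]$ with $r(0)=\rho_0$. Then every family of finite energy weak solutions of \eqref{NS} satisfies, as $\ve\to0$,
\[
\ind_{U_\ve}(\rho_\ve-r)\to0,\qquad v_\ve-\frac1r\,w_M\Big(\frac x\ve\Big)\to0,\qquad\ve\nabla v_\ve-\frac1r(\nabla_yw_M)\Big(\frac x\ve\Big)\to0
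\]
in $L^2(U_T)$. Moreover, $\rho_\ve v_\ve\rightharpoonup M$ in $L^2(U_T)$.
\end{theorem}

\begin{proof}
It suffices to prove this along any subsequence chosen as in sections \ref{compact} and \ref{inertia}.

\textbf{Step 1.} Let $G=\vec g-\nabla h(r)$. This field is bounded, and $\cF(M)=r^2G$. Define
\[
P(\rho|r)=P(\rho)-P(r)-h(r)(\rho-r),\qquad\cE(t)=\phi\int_UP(\rho|r).
\]
Then $P(\rho|r)\ge c(\rho-r)^2$ and $\cE(0)=0$. By approximation, we can test the continuity equation \eqref{mass} with the time-dependent function $h(r)$. Subtracting the result from \eqref{limen}, and using $\partial_t(rh(r)-P(r))=rh'(r)r_t$, we get
\begin{equation}\label{rel1}
\cE(t)+\mathcal D(t)\le\int_0^t\!\!\int_U\big[m\cdot G-\phi(\rho-r)h'(r)r_t\big].
\end{equation}
Choose a compact interval $I\subset(0,\bar\rho)$ whose interior contains the closure of the range of $r$. Take $\psi=h_I(\rho)-h(r)$ in \eqref{reg}, use \eqref{chain}, and add the result to \eqref{rel1}:
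\begin{equation}\label{rel2}
\begin{aligned}
\cE(t)+\mathcal D(t)\le{}&\int_0^t\!\!\int_U\phi r_t\big[h_I(\rho)-h(r)-h'(r)(\rho-r)\big]\\
&+\int_0^t\!\!\int_{\{\rho\in I\}}\Big[(m-M)\cdot G+\frac{\xi\cdot M}{\rho^2}\Big]+\int_0^t\!\!\int_{\{\rho\notin I\}}\big[m\cdot G+M\cdot\nabla h(r)\big].
\end{aligned}
\end{equation}

\textbf{Step 2.} The first bracket in \eqref{rel2} is bounded in absolute value by $C(\rho-r)^2$. By \eqref{fitz} with $M=M(x,t)$, the second is at most
\[
D+\Big(1-\frac{r^2}{\rho^2}\Big)G\cdot(m-M)-\frac\kappa{\rho^2}\Lambda_M\le D-c\Lambda_M+C(\rho-r)^2 .
\]
On $\{\rho\notin I\}$ we have $|\rho-r|\ge c$. Also $|m|^2\le CD$ by \eqref{PS} and \eqref{Dlow}. So the third bracket is at most $D+C(\rho-r)^2$. Altogether,
\[
\cE(t)+\Big(\mathcal D(t)-\int_0^t\!\!\int_UD\Big)+c\int_0^t\!\!\int_{\{\rho\in I\}}\Lambda_M\le C\int_0^t\big(1+\|r_t\|_{L^\infty}\big)\cE .
\]
All three terms on the left are nonnegative. By Gronwall's lemma, they vanish. In view of \eqref{Lam}, this means
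\[
\rho=r,\qquad V=w_M/r,\qquad m=M,\qquad\mathcal D(T)=\iint_{U_T}\|\nabla_yV\|^2 .
\]

\textbf{Step 3.} By Lemma \ref{celllem}, $V$ can be approximated in $L^2(U_T;C^1(\overline Y))$ by finite sums $V'=\sum\psi_i(x,t)w_{M_i}(y)$ with $\psi_i\in C_c^\infty(U_T)$. Expanding the square and using the value of $\mathcal D(T)$, we find
\[
\limsup_{\ve\to0}\iint\big|\ve\nabla\big(v_\ve-V'(x,t,x/\ve)\big)\big|^2\le\iint\|\nabla_y(V-V')\|^2 .
\]
This and \eqref{PS} prove the strong convergence of the velocity and its gradient.
\end{proof}

\begin{remark}
By \eqref{mono}, problem \eqref{reg} is uniformly parabolic, with an oblique boundary condition, as long as $(r,M)$ stays in a compact subset of $(0,\bar\rho)\times\cS$. Suppose that $U$, $p$, $\vec g$ and $\rho_0$ are smooth, that $0<\rho_0<\bar\rho$ on $\overline U$, and that the initial flux lies in $\cS$ on $\overline U$ and is tangent to $\partial U$. Classical parabolic theory \cite[Section 8.5]{Lun} then gives a regular solution for a positive time. Theorem \ref{mainthm} applies on every interval on which this solution remains regular.
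\end{remark}

\section{Error estimates for isentropic gases}\label{isensec}

In this section we drop (A2) and (A3). Let $n=3$, $R_\ve=1$ and
\[
p(s)=\bar cs^\gamma\ \text{ with }\gamma>3/2,\qquad P=\frac p{\gamma-1},\qquad h=P' .
\]
The container is the torus $\T^3$, with $1/\ve$ an integer and $U_\ve=\ve\Omega/\Z^3$. The field $\vec g$ is smooth. We let $(r,M)$ be a smooth solution of \eqref{reg} on $\T^3\times[0,T]$ with $r>0$ and $M\in\cS$. Finite energy weak solutions are now those of \cite{FNP}; see \cite[Definition 2.1]{HNO} for this setting. Their densities need not be bounded.

\begin{lemma}\label{approx}
There are smooth functions $r_1,r_2,W_1,W_2$ of $(x,t,y)\in\T^3\times[0,T]\times\overline Y$, with $W_1=W_2=0$ on $\partial Y$, such that the functions
\[
\tilde r=r+\ve r_1+\ve^2r_2,\qquad\tilde v=(w_M+\ve W_1+\ve^2W_2)/\tilde r,
\]
evaluated at $y=x/\ve$, satisfy uniformly on $U_\ve\times[0,T]$
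\begin{align*}
\mathcal C&:=\partial_t\tilde r+\nabla\cdot(\tilde r\tilde v)=O(\ve^2),\\
\mathcal N&:=\ve\tilde r(\partial_t\tilde v+\tilde v\cdot\nabla\tilde v)-\ve^2\mathcal L\tilde v+\nabla p(\tilde r)-\tilde r\vec g=O(\ve^2).
\end{align*}
\end{lemma}

\begin{proof}
Expand in powers of $\ve$. The terms of order $\ve^{-1}$ vanish. By the cell problem, the term of order $1$ in $r\mathcal N$ vanishes if
\[
rp'(r)r_1=\pi_M+s(x,t),
\]
where $s$ is still free. The terms of order $1$ and $\ve$ in $\mathcal C$ vanish if
\begin{equation}\label{divs}
\nabla_y\cdot W_1=-r_t-\nabla_x\cdot w_M,\qquad\nabla_y\cdot W_2=-\partial_tr_1-\nabla_x\cdot W_1\quad\text{in }Y .
\end{equation}
The first right-hand side has zero integral over $Y$ by \eqref{reg}. Given the first equation in \eqref{divs}, the term of order $\ve$ in $r\mathcal N$ vanishes if
\begin{equation}\label{lin}
w_M\cdot\nabla_yW_1+W_1\cdot\nabla_yw_M-\Delta_yW_1+rp'(r)\nabla_yr_2=-\nabla_xs+sG_1+G_0 .
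\end{equation}
Here $G_0,G_1$ are smooth functions of $(x,t,y)$ determined by $r$, $M$ and $\vec g$. The dependence on $s$ is affine, because the only term quadratic in $r_1$ is $p''(r)r_1\nabla_yr_1$, and $\nabla_ys=0$.

After lifting the prescribed divergence, we solve \eqref{lin} by \eqref{coerc} and the Lax--Milgram lemma, with $\int_Yr_2=0$. The solution is smooth if $s$ is. Differentiating \eqref{cell} in $M$ shows that the solenoidal solution with a constant right-hand side $e$ has mean $D\cF(M)^{-1}e$. Hence
\[
\av{W_1}=-D\cF(M)^{-1}\nabla s+sb_1+b_0
\]
with smooth fields $b_0(x,t)$, $b_1(x,t)$. The second equation in \eqref{divs} is solvable if
\[
\phi\,\partial_t\Big(\frac s{rp'(r)}\Big)-\nabla\cdot\big(D\cF(M)^{-1}\nabla s-sb_1-b_0\big)=0 .
\]
This is a linear uniformly parabolic equation on $\T^3$ with smooth coefficients. We solve it with $s(\cdot,0)=0$, and then obtain a smooth $W_2$ from the Stokes problem with the prescribed divergence.
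\end{proof}

With $z=v_\ve-\tilde v$, define
\[
\cE_\ve(t)=\int_{U_\ve}\Big(\frac\ve2\rho_\ve|z|^2+P(\rho_\ve|\tilde r)\Big),\qquad\mathcal Q(t)=\int_{U_\ve}q(\ve\nabla z).
\]

\begin{theorem}\label{isen}
There are $\delta_0,\ve_0,C>0$ such that, for $\ve<\ve_0$, every finite energy weak solution with $\cE_\ve(0)\le\delta_0\ve^3$ satisfies
\begin{equation}\label{rate}
\operatorname*{ess\,sup}_{0<t<T}\cE_\ve(t)+\int_0^T\mathcal Q\,dt\le C\big(\cE_\ve(0)+\ve^4\big).
\end{equation}
In particular,
\[
\|\rho_\ve-r\|_{L^\infty(0,T;L^{3/2}(U_\ve))}+\|v_\ve-r^{-1}w_M(x/\ve)\|_{L^2(U_\ve\times(0,T))}\le C\ve .
\]
\end{theorem}

\begin{proof}
\textbf{Step 1.} The relative energy inequality of \cite{FJN}, stated for this setting in \cite[Section 2.2]{HNO}, holds for any smooth $\tilde r>0$ and any smooth $\tilde v$ vanishing on $\partial U_\ve$. It says that for almost all $t$
\[
\cE_\ve(t)\le\Phi(t):=\cE_\ve(0)+\int_0^t(\mathcal R-\mathcal Q),
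\]
where
\begin{align*}
\mathcal R=\int_{U_\ve}\Big\{&\big[\rho_\ve\vec g-\ve\rho_\ve(\partial_t\tilde v+v_\ve\cdot\nabla\tilde v)+\ve^2\mathcal L\tilde v\big]\cdot z+(\tilde r-\rho_\ve)\partial_th(\tilde r)\\
&+(\tilde r\tilde v-\rho_\ve v_\ve)\cdot\nabla h(\tilde r)-(p(\rho_\ve)-p(\tilde r))\nabla\cdot\tilde v\Big\}.
\end{align*}
Inserting the definitions of $\mathcal N$ and $\mathcal C$ gives
\begin{align*}
\mathcal R=\int_{U_\ve}\Big\{&-\rho_\ve(z\cdot\ve\nabla\tilde v)\cdot z+(\rho_\ve-\tilde r)\big[\vec g-\nabla h(\tilde r)-\ve(\partial_t\tilde v+\tilde v\cdot\nabla\tilde v)\big]\cdot z\\
&-\mathcal N\cdot z+(\tilde r-\rho_\ve)h'(\tilde r)\mathcal C-(\gamma-1)P(\rho_\ve|\tilde r)\nabla\cdot\tilde v\Big\}.
\end{align*}
The square bracket and $\ve\nabla\tilde v$ are bounded. So is $\nabla\cdot\tilde v$, because $w_M$ is solenoidal in $y$.

\textbf{Step 2.} Take a smooth partition $\sum\psi_i^2=1$ of $\T^3$ at scale $\sqrt\ve$. At a fixed time, on the support of $\psi_i$, we have $\tilde r\,\ve\nabla\tilde v=(\nabla w_{M_i})(x/\ve)+O(\sqrt\ve)$ for some value $M_i$ of $M$. Apply \eqref{stable} to each $\psi_iz$, sum, and use \eqref{PS}. This gives
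\[
-\int\tilde r(z\cdot\ve\nabla\tilde v)\cdot z\le(1-\kappa+C\sqrt\ve)\mathcal Q .
\]

Suppose that $\cE_\ve(t)\le\delta\ve^3$ with $\delta\le1$. Let $O_k$ be the periodicity cells, and put $E_k=\ve^{-3}\int_{O_k\cap U_\ve}P(\rho_\ve|\tilde r)\le\delta$. Since $P(\rho_\ve|\tilde r)\ge c\min\{|\rho_\ve-\tilde r|^2,|\rho_\ve-\tilde r|^{3/2}\}$,
\begin{equation}\label{cellrho}
\Big(\ve^{-3}\int_{O_k\cap U_\ve}|\rho_\ve-\tilde r|^{3/2}\Big)^{2/3}\le C\big(E_k^{1/2}+E_k^{2/3}\big)\le CE_k^{1/2}.
\end{equation}
Use H\"older's inequality and \eqref{PS} on each cell, and sum over the cells:
\[
\int|\rho_\ve-\tilde r||z|^2\le C\sqrt\delta\,\mathcal Q,\qquad\int|\rho_\ve-\tilde r||z|\le C(\cE_\ve\mathcal Q)^{1/2},\qquad\int_{U_\ve}|\rho_\ve-\tilde r|\le C\cE_\ve^{1/2}.
\]
Fix $\delta$ small. For small $\ve$, we conclude that
\[
\mathcal R\le(1-\kappa/2)\mathcal Q+C(\cE_\ve+\ve^4)\quad\text{whenever }\cE_\ve\le\delta\ve^3 .
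\]

\textbf{Step 3.} The function $\Phi$ is absolutely continuous and nonnegative. On the maximal interval starting at $0$ on which $\Phi\le\delta\ve^3$, we have $\Phi'+\frac\kappa2\mathcal Q\le C(\Phi+\ve^4)$. There $\Phi\le C(\delta_0\ve^3+\ve^4)<\delta\ve^3$, provided $\delta_0$ and $\ve_0$ are small. So the interval is $[0,T]$, and \eqref{rate} follows. The last statement follows from \eqref{rate}, \eqref{cellrho} and \eqref{PS}.
\end{proof}

\begin{remark}
The condition on the initial data is more restrictive than (A3), and than the one in \cite{HNO}. It holds with $\cE_\ve(0)=0$ for a gas of constant density, initially at rest, that is set in motion by a smooth force vanishing near $t=0$. The range $\gamma>3/2$ includes the monatomic gas, $\gamma=5/3$.
\end{remark}

\section{The two-term law}\label{twosec}

Since $\cF$ is analytic at $0$, the two-term law cannot be exact for very slow flows. We show that it appears asymptotically when the grains are small. Let $n=3$ and $R=1$, and let the solid consist of the closed balls of radius $\ell$ centered at the points of $\Z^3$. By symmetry $\mathbb A=a_0\,\mathrm{Id}$, and it is known \cite{Has,All91} that
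\begin{equation}\label{a0}
a_0/\ell\to6\pi\quad\text{as }\ell\to0 .
\end{equation}
Below, $k$ ranges over $2\pi\Z^3\setminus\{0\}$, $\mathbb P_k$ is the orthogonal projection onto $k^\perp$, and $\hat z(k)=\av{ze^{-ik\cdot y}}$. The inertial correction to the drag in this regime was calculated by Cheng and Papanicolaou \cite{CP}. We give a proof that also establishes the stability needed for our theorems.

\begin{theorem}\label{twoterm}
For every $L>0$, the ball $\{|M|\le L\}$ is contained in $\cS$ when $\ell$ is small. Uniformly on this ball,
\begin{equation}\label{expan}
\cF(M)=a_0M+\ell^2\mathcal H(M)+o(\ell^2)\quad\text{as }\ell\to0,
\end{equation}
where
\[
\mathcal H(M)=36\pi^2\sum_k\frac{(M\cdot k)^2\,\mathbb P_kM}{|k|^2\big(|k|^4+(M\cdot k)^2\big)} .
\]
Moreover, $\mathcal H(M)=\frac{9\pi}4|M|M+o(|M|^2)$ as $|M|\to\infty$.
\end{theorem}

\begin{proof}
The constants may depend on $L$, but not on $\ell$. If $\zeta$ is a smooth solenoidal field, a cutoff and Bogovskii's operator on an annulus give a solenoidal $\zeta'\in H^1_0(B_{2\ell})^3$ with $\zeta'=\zeta$ on $B_\ell$ and
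\begin{equation}\label{corr}
\|\nabla\zeta'\|\le C\ell^{1/2}\sup_{B_{2\ell}}\big(|\zeta|+\ell|\nabla\zeta|\big).
\end{equation}
For periodic $\zeta$, we then have $\zeta-\zeta'\in\cV$ and $\av{\zeta'}=0$.

\textbf{Step 1.} For $e$ in a bounded set, let $e+s_e$ be the solution of \eqref{cell} with $R=0$ and mean $e$. By uniqueness $s_e$ is even in $y$, and $\|\nabla s_e\|^2=a_0|e|^2\le C\ell$. Test its equation with $\zeta-\zeta'$, where $\zeta=(e^{-ik\cdot y}-1)\,\tau$ and $\tau\perp k$ is a unit vector. By \eqref{corr},
\[
\hat s_e(k)=-a_0|k|^{-2}\mathbb P_ke+O(\ell^2/|k|).
\]
The squares of these errors sum to $O(\ell^3)$ over $|k|\le1/\ell$. The modes $|k|>1/\ell$ contribute at most $\ell^2\|\nabla s_e\|^2=O(\ell^3)$ to $\|s_e\|^2$. By \eqref{a0},
\[
s_e/\ell\to S_e\ \text{ in }L^2(\T^3),\qquad\hat S_e(k)=-6\pi|k|^{-2}\mathbb P_ke .
\]
Interpolating with $\|s_e\|_6\le C\ell^{1/2}$, we get
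\begin{equation}\label{se}
\|s_e\|\le C\ell,\qquad\|s_e\|_3\le C\ell^{3/4},\qquad\|s_e\|_4\le C\ell^{5/8}.
\end{equation}

\textbf{Step 2.} We seek $w=M+s_M+z$ with $z\in\cV$ and $\av z=0$. The cell problem is equivalent to
\begin{equation}\label{zeq}
\av{\nabla z:\nabla\zeta}=b(w,\zeta,s_M+z)\quad\text{for all }\zeta\in\cV\text{ with }\av\zeta=0 .
\end{equation}
For $\zeta=z$, the right-hand side equals $b(w,z,s_M)$. By \eqref{se}, it is at most
\[
\|\nabla z\|\big(|M|\|s_M\|+\|s_M\|_4^2+\|z\|_6\|s_M\|_3\big)\le C\|\nabla z\|\big(\ell+\ell^{3/4}\|\nabla z\|\big).
\]
So, for small $\ell$, Galerkin's method gives a solution with $\|\nabla z\|\le C\ell$. In particular, $w-M$ also satisfies the bounds \eqref{se}.

To prove stability, let $\zeta\in H^1_0(\Omega)^3$, and let $\bar\zeta$ be its mean over a unit cell $O$ centered at a lattice point. Then $\|\zeta-\bar\zeta\|_{L^6(O)}\le C\|\nabla\zeta\|_{L^2(O)}$. Since $\zeta$ vanishes on the ball, this implies $|\bar\zeta|\le C\ell^{-1/2}\|\nabla\zeta\|_{L^2(O)}$. Integrating by parts and summing over the cells,
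\[
\Big|\int_\Omega(\zeta\cdot\nabla w)\cdot\zeta\Big|\le C\int_\Omega|w-M||\zeta||\nabla\zeta|\le C\big(\ell^{-1/2}\|w-M\|+\|w-M\|_3\big)\int_\Omega|\nabla\zeta|^2 .
\]
The last coefficient is $O(\ell^{1/2})$. Hence $M\in\cS$ and $w=w_M$.

\textbf{Step 3.} It suffices to prove \eqref{expan} along sequences $\ell\to0$ on which $M$ converges and $z/\ell\rightharpoonup Z$ in $H^1(\T^3)$. Test \eqref{zeq} with $\zeta-\zeta'$, for smooth solenoidal $\zeta$ with zero mean, and divide by $\ell$. By \eqref{corr} and \eqref{se}, the limit is $\av{\nabla Z:\nabla\zeta}=b(M,\zeta,S_M+Z)$. That is,
\[
(|k|^2+iM\cdot k)\hat Z(k)=-i(M\cdot k)\hat S_M(k).
\]
Next, test \eqref{cell} with $e+s_e$. Since $b(M+s_M,s_M,s_e)=0$ by parity,
\[
(\cF(M)-a_0M)\cdot e=b(w,s_M+z,s_e)=b(M,z,s_e)+b(s_M+z,z,s_e)+b(z,s_M,s_e).
\]
The last two terms are bounded by $\|s_M+z\|_4\|\nabla z\|\|s_e\|_4$ and $\|z\|_6\|\nabla s_M\|\|s_e\|_3$, which are $O(\ell^{9/4})$. The first term, divided by $\ell^2$, tends to
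\[
b(M,Z,S_e)=\sum_k\frac{(M\cdot k)^2}{|k|^2+iM\cdot k}\,\hat S_M(k)\cdot\hat S_e(k)=\mathcal H(M)\cdot e,
\]
where we have paired $k$ with $-k$. This proves \eqref{expan}.

\textbf{Step 4.} Let $M=|M|e$ and substitute $k=|M|\eta$. Then $|M|^{-2}\mathcal H(M)$ is a Riemann sum, with mesh $2\pi/|M|$, for
\[
\frac{36\pi^2}{(2\pi)^3}\int_{\R^3}\frac{(e\cdot\eta)^2\,\mathbb P_\eta e}{|\eta|^2\big(|\eta|^4+(e\cdot\eta)^2\big)}\,d\eta .
\]
The integrand is continuous away from $0$ and bounded by $\min\{|\eta|^{-2},|\eta|^{-4}\}$. So the sums converge to the integral, uniformly in $e$. By symmetry the integral is parallel to $e$, and in spherical coordinates the expression equals
\[
\frac{36\pi^2}{(2\pi)^3}\,2\pi\int_{-1}^1(1-\tau^2)\int_0^\infty\frac{\tau^2\,ds}{s^2+\tau^2}\,d\tau\;e=\frac{9\pi}2\int_{-1}^1(1-\tau^2)|\tau|\,d\tau\;e=\frac{9\pi}4\,e .\qedhere
\]
\end{proof}

\begin{remark}
Divide \eqref{law} by $\rho$, and take first $\ell$ small and then $\rho|v|$ large. The law justified in sections \ref{conv} and \ref{isensec} becomes
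\[
-\nabla p+\rho\vec g=a_0v+\frac{9\pi}4\ell^2\rho|v|v,
\]
up to an error that is small compared with the last term. This is \eqref{ward} with gravity. Its coefficient agrees with Oseen's correction to the drag on a single sphere.
\end{remark}

\end{document}
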